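\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bp}{\mathbf p}

\title{Jump loci of line bundles on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a smooth family of Fano manifolds, the nef cone and the number of
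sections of every line bundle are constant. We show that no such
statement holds for higher cohomology, even generically. We construct a
smooth family of Fano manifolds $X_t$ over the affine line, defined over
$\QQ$, with line bundles $M,L$ and an integer $q$, such that
$H^q(X_t,M\otimes L^m)$ vanishes for all $m\ge0$ if and only if $t$ is
transcendental. Over $\overline\QQ$, therefore, no closed fiber has the
cohomology of the generic fiber, in contrast with Andr\'e's
specialization theorem for N\'eron--Severi groups. More generally, we
classify the non-vanishing loci of such sequences of line bundles: they
are exactly the recursively enumerable unions of algebraic sets defined
over $\QQ$.
\end{abstract}

\tableofcontents

\section{Introduction}

Two kinds of theorems lie behind this article. The first says that
divisors on a Fano manifold behave rigidly under deformation. The second
says that the behavior of a very general member of a family can often
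be found on a member defined over $\overline\QQ$. We show that neither
extends to the higher cohomology of line bundles, and we determine which
loci occur instead.

\subsection{Line bundles in families of Fano manifolds}

Let $X\to T$ be a smooth projective family of Fano manifolds over a
smooth variety in characteristic zero. Wi\'sniewski proved that the nef
cone of the fibers is locally constant \cite{W91,W09}. De Fernex and
Hacon proved that sections of line bundles extend to nearby fibers, so
that $h^0$ is constant for every line bundle \cite{dFH}. For families of
varieties of Fano type, Choi, Li and Zhou show that the cones of divisors
and the Mori chamber decomposition become constant after a generically
finite base change and shrinking \cite{CLZ}. In each of these results a
single open set serves for all line bundles at once.

For higher cohomology, semicontinuity gives one open set for each line
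bundle.

\begin{definition}
Let $\eta$ be the generic point of $T$. A fiber $X_t$ is \emph{special}
if $h^q(X_t,N)>h^q(X_\eta,N)$ for some $q$ and some line bundle $N$ on
$X$.
\end{definition}

The special fibers lie over a countable union of proper closed subsets.
Over a countable field such a union could contain every closed point.
The same difficulty arises for the N\'eron--Severi group, and there it
is resolved by a theorem of Andr\'e \cite{A}, proved by another method
by Maulik and Poonen \cite{MP}: over any algebraically closed field of
characteristic zero, a smooth projective family has a closed fiber with
the same Picard number as the geometric generic fiber. This leads to the
following problem.

\begin{question}\label{q:main}
Let $X\to T$ be a smooth family of Fano manifolds over an algebraically
closed field of characteristic zero.
\begin{itemize}
\item[(a)] Do the special fibers lie over a proper closed subset of $T$?
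\item[(b)] Is there at least one closed fiber that is not special?
\end{itemize}
\end{question}

Outside the class of Fano manifolds, jumping on a Zariski dense set is
well known. Lesieutre found it for the nefness of a real divisor
\cite{L}, and Lee and Nagaoka for the Mori dream property \cite{LN}. The
earlier work closest to ours is that of Katzman \cite{K} and Singh and
Swanson \cite{SS}, who constructed local cohomology modules with
infinitely many associated primes. The special parameters in
\cite{K,SS,LN} come from roots of unity, so in characteristic zero most
algebraic numbers are not among them. Examples in which all closed fibers
differ from the generic one are known over $\overline{\mathbb F}_p$
\cite{BM,LN}. As far as we know, both parts of Question~\ref{q:main}
were open, and part (b) was open even without the Fano hypothesis.

We answer both parts in the negative.

\begin{theorem}\label{thm:transc}
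There exist a smooth projective family of Fano manifolds
$X\to\Aff^1_\QQ$, line bundles $M,L$ on $X$, and an integer $q$, such
that for every $t\in\CC$,
$$
H^q(X_t,M\otimes L^m)=0\ \text{ for all } m\ge0
\quad\Longleftrightarrow\quad t\text{ is transcendental}.
$$
In particular, over $\overline\QQ$ every closed fiber is special.
\end{theorem}

\subsection{Classification of non-vanishing loci}

Fix $s\ge1$. By a \emph{system} we mean a finite list
$\bp=(p_1,\dots,p_\ell)$ of polynomials in $\ZZ[t_1,\dots,t_s]$. A set
of systems is \emph{recursively enumerable} if some algorithm lists its
elements. Theorem~\ref{thm:transc} is one case of the following
classification.

\begin{theorem}\label{thm:class}
For a subset $\Sigma\subset\CC^s$ the following are equivalent.
\begin{itemize}
\item[(i)] There exist a smooth projective family of Fano manifolds
$X\to\Aff^s_\QQ$, line bundles $M,L$ on $X$, and an integer $q$, such
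that
$$
\Sigma=\{t\in\CC^s: H^q(X_t,M\otimes L^m)\ne0\text{ for some }m\ge0\}.
$$
\item[(ii)] $\Sigma$ is the union of the zero sets of a recursively
enumerable set of systems.
\end{itemize}
\end{theorem}

That (i) implies (ii) only expresses the fact that coherent cohomology
can be computed, and it holds for any smooth projective family. So the
Fano condition places no restriction on these loci. We obtain the
converse from an exact formula.

\begin{theorem}\label{thm:formula}
Let $\cP$ be a recursively enumerable set of systems. There exist a
smooth projective family of Fano manifolds $X\to\Aff^s_\QQ$, line
bundles $M,L$ on $X$, an integer $q$, and a function
$\|\cdot\|\colon\cP\to\NN$ with $\|(p_1,\dots,p_\ell)\|\ge2^\ell-1$,
such that
\begin{equation}\label{eq:formula}
h^q(X_t,M\otimes L^m)=\#\{\bp\in\cP:\ \|\bp\|\le m,\ \bp(t)=0\}
\end{equation}
for every field $K\supset\QQ$, every $t\in K^s$, and every $m\ge0$.
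Every fiber $X_t$ is a tower of projective bundles.
\end{theorem}

The proof has three steps. In Section~\ref{sec:machines} we express the
right-hand side of \eqref{eq:formula} as the nullity of a fixed system
of linear recurrences with constant coefficients on the box
$\{0,\dots,m\}^r$. The recurrences simulate a counter machine, and the
faces of the box supply its tests for zero. Encoding a computation in
the kernel of an operator is an idea from the work of Austin and
Grabowski on the Atiyah problem \cite{Au,G}.

In Section~\ref{sec:products} we find these recurrences in a weight space
of the cohomology of a product of projective spaces. For a single
three-term recurrence this is the mechanism of \cite{K,SS}. We use it
for matrices and in several variables.

In Section~\ref{sec:fano} we pass from a matrix of forms to line bundles
on a Fano manifold. Our matrix is very special and we know nothing about
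its degeneracy loci. We therefore place it inside a nowhere vanishing
section of a larger bundle, whose cokernel is locally free for every
value of $t$ (Lemma~\ref{lem:Y}). The projectivization of this cokernel
is Fano once the projective spaces are large enough, much as in the
Cayley trick of \cite{KKLL}. A last fibration moves the unwanted weight
spaces into higher cohomological degrees (Lemma~\ref{lem:X}).

\subsection{Further consequences}

First, Question~\ref{q:main}(b) can be decided over every ground field.

\begin{corollary}\label{cor:fields}
Let $k$ be an algebraically closed field of characteristic zero. Every
smooth family of Fano manifolds over a smooth $k$-variety has a
non-special closed fiber if and only if $k$ has infinite transcendence
degree over $\QQ$.
\end{corollary}

Second, vanishing along a ray in the Picard group cannot be tested by an
algorithm, even within one deformation family.

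\begin{corollary}\label{cor:undec}
There exist a smooth projective family of Fano manifolds
$X\to\Aff^1_\QQ$, line bundles $M,L$, and an integer $q$, for which no
algorithm decides, given $n\in\NN$, whether $H^q(X_n,M\otimes L^m)=0$
for all $m\ge0$.
\end{corollary}

Third, the cohomology of line bundles on a del Pezzo surface is given by
piecewise polynomial formulas \cite{BCDL}. This fails for Fano manifolds
in general.

\begin{corollary}\label{cor:growth}
There exist a Fano manifold $X$ over $\QQ$, line bundles $M,L$, and an
integer $q$, such that $h^q(X,M\otimes L^m)$ is unbounded and is
$O(\log m)$. In particular, it is not eventually a quasi-polynomial in
$m$.
\end{corollary}

In our examples $q$ and the dimension are large, and we have not tried
to minimize them. Part (a) of Question~\ref{q:main} already fails in
dimension ten (Example~\ref{ex:ten}). Our results concern higher
cohomology only. They do not decide \cite[Question~1.1]{CLZ}, which asks
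whether a dense set of Fano type fibers forces a family to be of Fano
type over an open set.

\subsection{Conventions}

We put $\NN=\{0,1,2,\dots\}$ and $T=\Aff^s_\QQ$, and write $\ZZ[t]$ for
$\ZZ[t_1,\dots,t_s]$. From now on $K$ is any field containing $\QQ$, and
fibers are taken over points $t\in K^s$. We use the same letter for a
line bundle and for its restriction to a fiber. The projective bundle
$\PP(\mathcal E)$ parametrizes one-dimensional quotients, and $\omega$
denotes a canonical bundle. All tori are split.

For $m\ge0$, let $V_m$ be the $K$-vector space with basis
$e_0,\dots,e_m$. The \emph{truncated shifts} on $V_m$ are
$$
Ue_a=e_{a+1},\qquad De_a=e_{a-1},\qquad\text{where } e_{-1}=e_{m+1}=0.
$$
We write $U_i,D_i$ for these operators acting on the $i$-th factor of
$V_m^{\otimes r}$. A \emph{pencil} of size $f\times d$ is an expression
\begin{equation}\label{eq:pencil}
\Lambda=C_0+\sum_{i=1}^r\big(C_i^+U_i+C_i^-D_i\big),
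\end{equation}
where $C_0$ and $C_i^\pm$ are $f\times d$ matrices over $\ZZ[t]$. For
each $m\ge0$ and $t\in K^s$ it defines a linear map
$$
\Lambda_m(t)\colon (V_m^{\otimes r})^{\oplus d}\longrightarrow
(V_m^{\otimes r})^{\oplus f}.
$$

\section{Counter machines and truncated shifts}\label{sec:machines}

This section contains no geometry. Its purpose is to prove the following
statement.

\begin{prop}\label{prop:pencil}
Let $\cP$ be a recursively enumerable set of systems. There exist a
pencil $\Lambda$ and a function $\|\cdot\|\colon\cP\to\NN$ with
$\|(p_1,\dots,p_\ell)\|\ge2^\ell-1$, such that for all $K$, $t$ and $m$,
$$
\dim\ker\Lambda_m(t)=\#\{\bp\in\cP:\ \|\bp\|\le m,\ \bp(t)=0\}.
$$
\end{prop}

\subsection{Systems as words}\label{sub:words}

Consider the alphabet with the $s+4$ letters
$\mathtt i,\mathtt t_1,\dots,\mathtt t_s,+,-,?$. We attach a word to a
system $\bp=(p_1,\dots,p_\ell)$ as follows. Write each $p_i$ as a sum of
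monomials with coefficients $\pm1$, in a fixed order, repeating each
monomial as many times as the absolute value of its coefficient. Encode
the term $\pm t_{j_1}\cdots t_{j_k}$ by
$\mathtt i\,\mathtt t_{j_1}\cdots\mathtt t_{j_k}\pm$. The word of $\bp$
consists of the terms of $p_1$, then the letter $?$, then the terms of
$p_2$, then $?$, and so on. This encoding is injective and computable,
and the word has at least $\ell$ letters.

Let the letters act on triples $(\alpha,\beta,\gamma)$ by the following
linear maps, whose matrices have entries in $\ZZ[t]$:
\begin{equation}\label{eq:letters}
\begin{aligned}
\mathtt i&\colon(\alpha,\beta,\gamma)\mapsto(\alpha,\alpha,\gamma),&
\mathtt t_j&\colon(\alpha,\beta,\gamma)\mapsto(\alpha,t_j\beta,\gamma),\\
\pm&\colon(\alpha,\beta,\gamma)\mapsto(\alpha,\beta,\gamma\pm\beta),&
?&\colon(\alpha,\beta,\gamma)\mapsto(\alpha,\beta,\gamma).
\end{aligned}
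\end{equation}
Start from $(\alpha,0,0)$ and apply the letters of the word of $\bp$ from
left to right. The first coordinate never changes. At the $i$-th
occurrence of $?$, the third coordinate is
\begin{equation}\label{eq:test}
\alpha\,\big(p_1(t)+\dots+p_i(t)\big).
\end{equation}

We number all words by $\NN$, in order of length and then
lexicographically, starting with the empty word. A word with at least
$\ell$ letters has number at least $2^\ell-1$.

\subsection{Machines with prescribed periodic orbits}

A \emph{counter machine} with $r$ counters has a finite set $S$ of
states. For every state $z$ and every subset $I\subset\{1,\dots,r\}$ it
has a rule
$$
(z,I)\longmapsto(z',\delta)\in S\times\{-1,0,1\}^r,
\qquad \delta_i\ge0\text{ for }i\in I.
$$
These rules define a self-map $\varphi$ of the set $S\times\NN^r$ of
\emph{configurations}: we put $\varphi(z,a)=(z',a+\delta)$, using the
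rule for $I=\{i:a_i=0\}$. Some states are labelled by a letter, which is
\emph{printed} whenever the state is visited.

We use the classical theorem that every partial recursive function is
computed by a counter machine, with auxiliary counters that are
initially zero and with a designated halting state
\cite[Chapter~11]{M}. We must also control runs that begin at arbitrary
configurations, and the next lemma does this.

\begin{lemma}\label{lem:machine}
Let $W$ be a recursively enumerable set of words. There exist a counter
machine and an unlabelled state $z_0$ with the following properties.
\begin{itemize}
\item[(i)] Every periodic orbit of $\varphi$ contains exactly one
configuration with state $z_0$. It has the form $(z_0,(n,0,\dots,0))$,
where $n$ is the number of a word in $W$.
\item[(ii)] Every such configuration is periodic, and the word printed
during one period, starting from it, is the word with number $n$.
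\end{itemize}
\end{lemma}

\begin{proof}
By the theorem just quoted, there is a machine that does the following
when started with counters $(n,0,\dots,0)$. It saves a copy of $n$. Without
printing, it runs a procedure that terminates if and only if the $n$-th
word lies in $W$. It then computes and prints the letters of this word
one at a time, restores the value $n$ to the first counter, and halts.
Call its non-halting states the \emph{working} states.

Add one more counter, the \emph{clock}, which is increased at every step
taken from a working state. Let $r$ be the total number of counters. Add
new unlabelled states $z_0,z_2,\dots,z_r$, where $z_2$ replaces the
halting state. In the state $z_i$ with $i\ge2$, the machine decreases
$a_i$ and stays in $z_i$ if $a_i>0$. Otherwise it passes to $z_{i+1}$,
where $z_{r+1}=z_0$. From $z_0$ it passes to the original initial state
without changing the counters.

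A periodic orbit cannot consist of new states only, since from a new
state the machine reaches a working state in finitely many steps. It
cannot consist of working states only, because of the clock. Hence it
passes through $z_2$, and then through a configuration
$(z_0,(n,0,\dots,0))$. From there it follows the original computation on
the input $n$. This computation must halt, again because of the clock, so
the $n$-th word lies in $W$.

Conversely, if the $n$-th word lies in $W$, then the run from
$(z_0,(n,0,\dots,0))$ prints it, clears the counters $a_2,\dots,a_r$, and
returns to $(z_0,(n,0,\dots,0))$ without meeting $z_0$ in between. Both
assertions follow.
\end{proof}

\subsection{Linearization}

The following is Higman's linearization trick \cite{H}.

\begin{lemma}\label{lem:linear}
Let $\Theta$ be a matrix whose entries are noncommutative polynomials in
$U_1,D_1,\dots,U_r,D_r$ with coefficients in $\ZZ[t]$. There is a pencil
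$\Lambda$ such that $\ker\Lambda_m(t)\cong\ker\Theta_m(t)$ for all $K$,
$t$ and $m$.
\end{lemma}

\begin{proof}
Write $\Theta=\sum_{w\in\mathcal M}\Theta_w\,w$. Here the $\Theta_w$ are
matrices over $\ZZ[t]$, and $\mathcal M$ is a finite set of monomials
that contains $1$ and is closed under deleting the leftmost factor.
Introduce one vector of unknowns $v_w$ for each $w\in\mathcal M$, and
impose the equations
$$
\sum_{w\in\mathcal M}\Theta_wv_w=0,\qquad
v_{Rw}=Rv_w\quad\text{for }Rw\in\mathcal M,\ R\in\{U_1,D_1,\dots,U_r,D_r\}.
$$
They form a pencil. The second group of equations says that $v_w=wv_1$
for all $w$. The first equation then says that $\Theta v_1=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pencil}}

Apply Lemma~\ref{lem:machine} to the set of words of the systems in
$\cP$. The periodic orbits of $\varphi$ are then in bijection with $\cP$.
Let $\|\bp\|$ be the largest value taken by a counter on the orbit of
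$\bp$. It is at least the number of the word of $\bp$, hence at least
$2^\ell-1$.

We attach a $3\times3$ matrix $A_z$ to each state $z$. If $z$ is labelled,
$A_z$ is given by \eqref{eq:letters}. We put
$A_{z_0}(\alpha,\beta,\gamma)=(\alpha,0,0)$, and $A_z=\mathrm{id}$ for
all other states.

The space $K^S\otimes V_m^{\otimes r}$ has a basis $e_x$ indexed by the
configurations $x$ in the box $\Omega_m=S\times\{0,\dots,m\}^r$. The
operator $UD$ kills $e_0$ and fixes $e_1,\dots,e_m$. Therefore
$$
\Pi_I=\prod_{i\in I}(1-U_iD_i)\prod_{i\notin I}U_iD_i
$$
is the projection onto the span of those basis vectors whose set of
vanishing counters is $I$. For $\delta\in\{-1,0,1\}^r$, put
$R^\delta=\prod_{\delta_i=1}U_i\prod_{\delta_i=-1}D_i$. Let $E_{z'z}$ be
the elementary matrix on $K^S$ that takes $z$ to $z'$. On
$K^S\otimes V_m^{\otimes r}\otimes K^3$ define
$$
F=\sum_{(z,I)\mapsto(z',\delta)}E_{z'z}\otimes R^\delta\Pi_I\otimes A_z,
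$$
where the sum is over the rules of the machine. For
$x=(z,a)\in\Omega_m$ and $w\in K^3$ we have
$$
F(e_x\otimes w)=
\begin{cases}
e_{\varphi(x)}\otimes A_zw&\text{if }\varphi(x)\in\Omega_m,\\
0&\text{otherwise.}
\end{cases}
$$

Let $v=\sum_xe_x\otimes v_x$ satisfy $Fv=v$, and put $N=|\Omega_m|$.
Since $v=F^Nv$, every configuration in the support of $v$ has the form
$\varphi^N(x)$ with $x,\varphi(x),\dots,\varphi^N(x)\in\Omega_m$. Two of
these $N+1$ configurations coincide. So $v$ is supported on the periodic
orbits contained in $\Omega_m$, which are the orbits of the systems with
$\|\bp\|\le m$.

On such an orbit the equation $Fv=v$ reads $v_{\varphi(x)}=A_zv_x$. The
value of $v$ just after the state $z_0$ has the form $(\alpha,0,0)$, and
it determines $v$ on the whole orbit. Every $\alpha\in K$ occurs, since
all the $A_z$ preserve the first coordinate. Hence
$$
\ker(1-F)=\bigoplus_{\|\bp\|\le m}K\,v_\bp,
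$$
where $v_\bp$ is supported on the orbit of $\bp$ and has $\alpha=1$.

Now impose the further condition that the third coordinate of $v_x$
vanishes whenever the state of $x$ is labelled by $?$. This condition is
given by a constant matrix. The $v_\bp$ have disjoint supports, and by
\eqref{eq:test} the vector $v_\bp$ satisfies the condition if and only if
$p_1(t)=\dots=p_\ell(t)=0$. Stacking this constant matrix with $1-F$
gives a matrix $\Theta$, independent of $m$, as in
Lemma~\ref{lem:linear}. Its kernel has the required dimension, and that
lemma replaces $\Theta$ by a pencil. \qed

\section{Pencils in the cohomology of projective spaces}
\label{sec:products}

Fix a pencil $\Lambda$ of size $f\times d$ as in \eqref{eq:pencil}, and
an integer $b\ge2$. Put
$$
P=(\PP^b\times\PP^b)^r,\qquad A=\cO_P(2,\dots,2),\qquad G=\Gm^{2r}.
$$

\begin{prop}\label{prop:products}
There exist an action of $G$ on $P$, a linearization of $A$, linearized
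line bundles $M_P,L_P$, and an equivariant map
$\Phi\colon\cO^{\oplus d}\to A^{\oplus f}$ on $P\times T$, such that the
following hold for every $m\ge0$, with $N_m=M_P\otimes L_P^m$.
\begin{itemize}
\item[(i)] The bundles $N_m$ and $N_m\otimes A$ have cohomology only in
degree $rb$.
\item[(ii)] For every $t\in K^s$, the $G$-invariant part of
\begin{equation}\label{eq:Phi}
\Phi_m(t)\colon H^{rb}(P,N_m)^{\oplus d}\longrightarrow
H^{rb}(P,N_m\otimes A)^{\oplus f}
\end{equation}
is isomorphic to $\Lambda_m(t)$.
\end{itemize}
\end{prop}

\begin{proof}
We first treat one factor $\PP^b\times\PP^b$, with coordinates
$x_0,\dots,x_b$ and $y_0,\dots,y_b$. Let $\Gm^2$ act so that these
coordinates have the weights
$$
x_0,y_0\colon(0,0),\qquad x_1,y_1\colon(1,0),\qquad
x_j\colon(0,1),\quad y_j\colon(0,-1)\quad(j\ge2).
$$
Take $M_P=\cO\boxtimes\omega_{\PP^b}(-2)$ and $L_P=\cO(1,-1)$, for the
moment with their natural linearizations. Then
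$$
N_m=\cO(m)\boxtimes\omega_{\PP^b}(-m-2),\qquad
N_m\otimes A=\cO(m+2)\boxtimes\omega_{\PP^b}(-m),
$$
and both bundles have cohomology only in degree $b$.

By Serre duality, $H^b(\omega_{\PP^b}(-j))$ is equivariantly dual to the
space of forms of degree $j$. Let $y^{-\beta}$, with $|\beta|=j$, be the
basis dual to the monomials. Multiplication by $y^\gamma$ sends
$y^{-\beta}$ to $y^{-(\beta-\gamma)}$ if $\beta-\gamma\in\NN^{b+1}$, and
to zero otherwise. The elements $x^\alpha y^{-\beta}$ with
$(|\alpha|,|\beta|)=(m,m+2)$ form a basis of $H^b(N_m)$. Those with
$(|\alpha|,|\beta|)=(m+2,m)$ form a basis of $H^b(N_m\otimes A)$. The
weight of $x^\alpha y^{-\beta}$ is
$$
\Big(\alpha_1-\beta_1,\ \sum_{j\ge2}(\alpha_j+\beta_j)\Big).
$$
So the weight $(-1,0)$ part of $H^b(N_m)$ and the weight $(1,0)$ part of
$H^b(N_m\otimes A)$ have the respective bases
$$
\begin{aligned}
\epsilon_a&=x_0^{m-a}x_1^{a}\,y_0^{-(m-a+1)}y_1^{-(a+1)},\\
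\epsilon'_a&=x_0^{m-a+1}x_1^{a+1}\,y_0^{-(m-a)}y_1^{-a},
\end{aligned}
\qquad 0\le a\le m.
$$
The three sections
$$
\iota=x_0x_1y_0y_1,\qquad \sigma^+=x_1^2y_0^2,\qquad \sigma^-=x_0^2y_1^2
$$
of $A$ all have weight $(2,0)$. Putting
$\epsilon'_{-1}=\epsilon'_{m+1}=0$, we have
\begin{equation}\label{eq:shifts}
\iota\,\epsilon_a=\epsilon'_a,\qquad
\sigma^+\epsilon_a=\epsilon'_{a+1},\qquad
\sigma^-\epsilon_a=\epsilon'_{a-1}.
\end{equation}
Twist the linearizations of $M_P$ and $A$ by the characters $(1,0)$ and
$(-2,0)$, respectively. The sections $\iota,\sigma^\pm$ become invariant.
For every $m$, the two weight spaces above become the invariant parts of
the two cohomology groups. If we identify both with $V_m$, then
\eqref{eq:shifts} says that $\iota,\sigma^+,\sigma^-$ act as $1,U,D$.

For general $r$, take the product action and the exterior tensor products
of these linearized bundles. Let $\iota_i,\sigma_i^\pm$ be the above
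sections on the $i$-th factor, and put
$$
\Phi=C_0\prod_{j=1}^r\iota_j+
\sum_{i=1}^r\big(C_i^+\sigma_i^++C_i^-\sigma_i^-\big)\prod_{j\ne i}\iota_j.
$$
Both assertions now follow from the K\"unneth formula.
\end{proof}

\section{Construction of the Fano manifolds}\label{sec:fano}

In this section we show that the nullities of any pencil occur on a
family of Fano manifolds.

\begin{theorem}\label{thm:realize}
For every pencil $\Lambda$ there exist a smooth projective family of Fano
manifolds $X\to T$, line bundles $M,L$ on $X$, and an integer $q$, such
that
$$
H^q(X_t,M\otimes L^m)\cong\ker\Lambda_m(t)
$$
for all $K$, all $t\in K^s$, and all $m\ge0$. Every fiber is a tower of
projective bundles.
\end{theorem}

We keep the notation of Section~\ref{sec:products}, and take $b=2f$.

\subsection{From a matrix to a projective bundle}

Choose $k\ge2$ with $\binom{k+1}2\ge d$, and let $u_0,\dots,u_k$ be
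coordinates on $\PP^k$. Choose $d$ distinct quadratic monomials
$\mu_1,\dots,\mu_d$ that are not squares, and let $\nu_1,\dots,\nu_g$ be
all the other quadratic monomials. Put $Z=P\times\PP^k$, with $G$ acting
trivially on $\PP^k$. On $Z\times T$ define $\cQ$ by the exact sequence
\begin{equation}\label{eq:Q}
0\longrightarrow\cO_{\PP^k}(-2)\stackrel{\psi}{\longrightarrow}
\cO^{\oplus g}\oplus A^{\oplus f}\longrightarrow\cQ\longrightarrow0,
\end{equation}
where
$$
\psi=\Big(\nu_1,\dots,\nu_g,\ \sum_{j=1}^d\Phi_{1j}\mu_j,\ \dots,\
\sum_{j=1}^d\Phi_{fj}\mu_j\Big).
$$
All the squares $u_i^2$ are among the $\nu_l$, so $\psi$ vanishes
nowhere. Hence $\cQ$ is a $G$-equivariant vector bundle of rank $g+f-1$.
Let $\pi\colon Y=\PP(\cQ)\to Z\times T$ be its projectivization. On $Y$
we have the linearized line bundles
$$
M_Y=\cO_Y(1)\otimes\pi^*(M_P\boxtimes\omega_{\PP^k}),\qquad L_Y=\pi^*L_P.
$$
Put $q=rb+k-1$.

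\begin{lemma}\label{lem:Y}
The morphism $Y\to T$ is a smooth projective family of Fano manifolds.
For all $t\in K^s$ and $m\ge0$ there is a $G$-equivariant isomorphism
$$
H^q(Y_t,M_Y\otimes L_Y^m)\cong\ker\Phi_m(t).
$$
\end{lemma}

\begin{proof}
The morphism is smooth and projective because $\cQ$ is locally free. By
\eqref{eq:Q} we have $\det\cQ=A^f\boxtimes\cO_{\PP^k}(2)$. The canonical
bundle formula for a projective bundle therefore gives
$$
\omega_{Y_t}^{-1}=\cO_Y(g+f-1)\otimes
\pi^*\big(\cO_P(b+1-2f,\dots,b+1-2f)\boxtimes\cO_{\PP^k}(k-1)\big).
$$
The bundle $\cQ$ is globally generated, so $\cO_Y(1)$ is globally
generated as well as $\pi$-ample. The second factor is the pullback of
an ample bundle on $Z$, since $b=2f$ and $k\ge2$. Hence $Y_t$ is Fano.

By the projection formula,
$$
H^q(Y_t,M_Y\otimes L_Y^m)=
H^q\big(Z,\cQ_t\otimes(N_m\boxtimes\omega_{\PP^k})\big).
$$
Restrict \eqref{eq:Q} to the fiber over $t$, where it stays exact, and
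tensor it with $N_m\boxtimes\omega_{\PP^k}$. By
Proposition~\ref{prop:products}(i), the first two terms have cohomology
only in degree $rb+k=q+1$. So the group we want is the kernel of
$$
H^{rb}(N_m)\otimes H^k(\omega_{\PP^k}(-2))\longrightarrow
H^{rb}(N_m)^{\oplus g}\oplus H^{rb}(N_m\otimes A)^{\oplus f}.
$$
The space $H^k(\omega_{\PP^k}(-2))$ is dual to the space of quadrics. In
terms of the dual basis $\nu_l^*,\mu_j^*$, this map is
$$
\sum_{l=1}^gv'_l\otimes\nu_l^*+\sum_{j=1}^dv_j\otimes\mu_j^*
\longmapsto\big(v',\ \Phi_m(t)v\big).
$$
Its kernel is $\ker\Phi_m(t)$.
\end{proof}

This already answers Question~\ref{q:main}(a).

\begin{example}\label{ex:ten}
Take $s=r=d=f=1$ and $\Lambda=t-U-D$, with $b=k=2$ and $\mu_1=u_0u_1$.
Then $g=5$ and $q=3$. Each $Y_t$ is a $\PP^4$-bundle over $(\PP^2)^3$,
so it is a Fano manifold of dimension ten and Picard number three. The
map $\Phi_m(t)$ is the direct sum of its weight components, and the
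nullity of each component is at least its generic value. The invariant
component is $t-U-D$. It is invertible except when
$$
t=2\cos\frac{\pi j}{m+2},\qquad 1\le j\le m+1.
$$
Thus $h^3(Y_t,M_Y\otimes L_Y^m)$ jumps at these values of $t$. As $m$
varies, they form a Zariski dense set.
\end{example}

\subsection{Extracting the invariant part}

To obtain an exact formula we must remove the nonzero weights. We use a
variant of the finite-dimensional Borel construction \cite{EG}, with two
projective spaces for each factor of the torus.

\begin{lemma}\label{lem:X}
Let $Y\to T$ be a smooth projective family of Fano manifolds with a
fiberwise action of $G=\Gm^h$, and let $q\ge0$. There exist a smooth
projective family of Fano manifolds $X\to T$, and a homomorphism
$N\mapsto N^\sharp$ from linearized line bundles on $Y$ to line bundles
on $X$, such that for all $N$ and all $t\in K^s$,
$$
H^q(X_t,N^\sharp)\cong H^q(Y_t,N)^G.
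$$
\end{lemma}

\begin{proof}
Since $T$ is affine, there exist $n\ge1$ and a finite-dimensional
$G$-stable space $W$ of sections of $\omega_{Y/T}^{-n}$ that gives an
equivariant closed embedding $Y\subset\PP(W)\times T$. Choose an integer
$c\ge q+2$ that bounds the absolute values of all coordinates of all
weights of $W$.

Let $B=(\PP^c)^h\times(\PP^c)^h$. Let $E\to B$ be the $G$-torsor whose
associated line bundle for the weight $w\in\ZZ^h$ is $\cO_B(w,-w)$. Put
$$
X=(E\times Y)/G.
$$
This is a closed subscheme of $\PP(\mathcal W)\times T$, where
$\mathcal W=\bigoplus_wW_w\otimes\cO_B(w,-w)$. The projection
$p\colon X\to B$ is a Zariski locally trivial fibration with fiber $Y$.
In particular, $X\to T$ is smooth and projective. A linearized line
bundle $N$ on $Y$ descends from $E\times Y$ to a line bundle $N^\sharp$
on $X$, compatibly with tensor products.

Put $H=\cO_B(1,\dots,1)$. Then
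$\omega_{X/T}^{-1}=(\omega_{Y/T}^{-1})^\sharp\otimes p^*H^{c+1}$. Hence
$\omega_{X/T}^{-n}$ is the restriction of the tautological bundle of
$\PP(\mathcal W\otimes H^{n(c+1)})$. By the choice of $c$, the bundle
$\mathcal W\otimes H^{n(c+1)}$ is a direct sum of ample line bundles. So
every $X_t$ is Fano.

On the fiber over $t$ we have
$$
R^jp_*N^\sharp=\bigoplus_{w\in\ZZ^h}H^j(Y_t,N)_w\otimes\cO_B(w,-w).
$$
If $w\ne0$, then $\cO_B(w,-w)$ has negative degree on one of the factors
$\PP^c$, so it has no cohomology in degrees less than $c$. If $w=0$, it
has cohomology only in degree zero. In the Leray spectral sequence of $p$
we therefore have
$$
E_2^{0,j}=H^j(Y_t,N)^G,\qquad E_2^{i,j}=0\quad\text{for }0<i<c.
$$
Since $c\ge q+2$, the only term of total degree $q$ is $E_2^{0,q}$, and
all differentials leaving it vanish. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
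Apply Lemma~\ref{lem:X} to the family of Lemma~\ref{lem:Y}, and put
$M=M_Y^\sharp$ and $L=L_Y^\sharp$. Together with
Proposition~\ref{prop:products}(ii), the two lemmas give
$$
H^q(X_t,M\otimes L^m)\cong\big(\ker\Phi_m(t)\big)^G\cong\ker\Lambda_m(t).
$$
The variety $(E\times Z)/G$ is a fiber product of projective bundles over
$B$, and $X_t$ is the projectivization of the bundle on it induced by
$\cQ_t$. Thus $X_t$ is a tower of projective bundles.
\end{proof}

\section{The classification and its consequences}

Theorem~\ref{thm:formula} follows by applying Theorem~\ref{thm:realize}
to the pencil of Proposition~\ref{prop:pencil}. We now deduce the other
statements of the introduction.

\subsection{Non-vanishing loci}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The implication (ii)$\Rightarrow$(i) is immediate from
\eqref{eq:formula}.

For the converse, fix an embedding $X\subset\PP^n\times T$, and fix
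graded presentations of $M$ and $L$ over $\QQ[t][x_0,\dots,x_n]$. Given
$m$, Gr\"obner bases allow us to compute a presentation of
$M\otimes L^m$. After truncating the module to positive degrees, we can
also compute the terms $F_0,\dots,F_{n+1}$ of a resolution $F_\bullet$ of
this sheaf by sums of line bundles $\cO(-a)$ with $a\ge1$.

The sheaf is flat over $T$, so $F_\bullet$ restricts to a resolution on
every fiber. Its terms have cohomology only in degree $n$. Hence
$H^q(X_t,M\otimes L^m)$ is the homology in degree $j=n-q$ of the complex
$H^n(F_\bullet)$ of finite free $\QQ[t]$-modules, evaluated at $t$. Let
$\partial_\bullet$ be the differentials of this complex, and let $n_j$ be
the rank of its $j$-th term. The homology is nonzero if and only if
$$
\operatorname{rank}\partial_j(t)+\operatorname{rank}\partial_{j+1}(t)<n_j.
$$
Equivalently, all minors of size $n_j$ of the block diagonal matrix
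$\partial_j\oplus\partial_{j+1}$ vanish at $t$. After clearing
denominators, these minors form a system that is computable from $m$.
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transc}]
Take $s=1$, and let $\cP$ consist of all systems $(p)$ with
$0\ne p\in\ZZ[t]$. The equivalence follows from \eqref{eq:formula}. The
same formula with $K=\QQ(t)$ shows that all the groups
$H^q(X_\eta,M\otimes L^m)$ vanish. So every fiber over an algebraic
number is special.
\end{proof}

\subsection{Ground fields, algorithms and growth}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Suppose that $k$ has finite transcendence degree, and choose $s$ larger
than this degree. Let $\cP$ consist of all systems $(p)$ with
$0\ne p\in\ZZ[t_1,\dots,t_s]$. Every point of $k^s$ is a zero of one of
them, and the generic point of $\Aff^s_k$ is a zero of none. By
\eqref{eq:formula}, every closed fiber of $X_k\to\Aff^s_k$ is special.

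Suppose that $k$ has infinite transcendence degree, and let $X\to T'$ be
a smooth family of Fano manifolds over a smooth $k$-variety. The quotient
of $\operatorname{Pic}X$ by $\operatorname{Pic}T'$ is
$\operatorname{Pic}X_\eta$, which is finitely generated. The family and
a set of generators descend to a family $X_0\to T_0$ over a finitely
generated subfield $k_0\subset k$. The field $k_0(T_0)$ embeds in $k$
over $k_0$, and such an embedding defines a closed point $t\in T'$. Both
$X_t$ and $X_\eta$, together with the chosen line bundles, are obtained
from the generic fiber of $X_0\to T_0$ by field extension. By flat base
change, $X_t$ is not special.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undec}]
Let $J\subset\NN$ be recursively enumerable but not recursive, and apply
Theorem~\ref{thm:formula} to $\cP=\{(t-n):n\in J\}$. Then
$H^q(X_n,M\otimes L^m)=0$ for all $m\ge0$ if and only if $n\notin J$.
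\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Let $\cP$ consist of the systems $(0,\dots,0)$ of all lengths $\ell\ge1$,
and take the fiber over any rational point. By \eqref{eq:formula}, the
number $h^q(M\otimes L^m)$ tends to infinity. It is at most
$\log_2(m+1)$, because the system of length $\ell$ satisfies
$\|\bp\|\ge2^\ell-1$. An unbounded quasi-polynomial grows at least
linearly along some arithmetic progression, which gives the last
assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs},
Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem{Au}
T.~Austin, \emph{Rational group ring elements with kernels having
irrational dimension}, Proc. London Math. Soc. \textbf{107} (2013),
1424--1448.

\bibitem{BM}
H.~Brenner, P.~Monsky, \emph{Tight closure does not commute with
localization}, Ann. of Math. \textbf{171} (2010), 571--588.

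\bibitem{BCDL}
C.~Brodie, A.~Constantin, R.~Deen, A.~Lukas, \emph{Index formulae for
line bundle cohomology on complex surfaces}, Fortschr. Phys. \textbf{68}
(2020), 1900086.

\bibitem{CLZ}
S.~R.~Choi, Z.~Li, C.~Zhou, \emph{Variation of cones of divisors in a
family of varieties -- Fano type case}, preprint, arXiv:2504.04109.

\bibitem{dFH}
T.~de Fernex, C.~Hacon, \emph{Deformations of canonical pairs and Fano
varieties}, J. Reine Angew. Math. \textbf{651} (2011), 97--126.

\bibitem{EG}
D.~Edidin, W.~Graham, \emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{G}
\L.~Grabowski, \emph{On Turing dynamical systems and the Atiyah problem},
Invent. Math. \textbf{198} (2014), 27--69.

\bibitem{H}
G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc.
\textbf{46} (1940), 231--248.

\bibitem{K}
M.~Katzman, \emph{An example of an infinite set of associated primes of a
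local cohomology module}, J. Algebra \textbf{252} (2002), 161--166.

\bibitem{KKLL}
Y.-H.~Kiem, I.-K.~Kim, H.~Lee, K.-S.~Lee, \emph{All complete intersection
varieties are Fano visitors}, Adv. Math. \textbf{311} (2017), 649--661.

\bibitem{LN}
D.-W.~Lee, M.~Nagaoka, \emph{Mori dream fibers and the geometric generic
fiber}, preprint, arXiv:2609.17103.

\bibitem{L}
J.~Lesieutre, \emph{The diminished base locus is not always closed},
Compositio Math. \textbf{150} (2014), 1729--1741.

\bibitem{MP}
D.~Maulik, B.~Poonen, \emph{N\'eron--Severi groups under specialization},
Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem{M}
M.~Minsky, \emph{Computation: finite and infinite machines},
Prentice-Hall, 1967.

\bibitem{SS}
A.~K.~Singh, I.~Swanson, \emph{Associated primes of local cohomology
modules and of Frobenius powers}, Int. Math. Res. Not. (2004), no.~33,
1703--1733.

\bibitem{W91}
J.~Wi\'sniewski, \emph{On deformation of nef values}, Duke Math. J.
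\textbf{64} (1991), 325--332.

\bibitem{W09}
J.~Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano manifolds},
Bull. London Math. Soc. \textbf{41} (2009), 779--781.

\end{thebibliography}
\end{document}
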